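\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=1.1in]{geometry}

\def\om{\omega}
\def\vr{\varphi}
\def\ep{\epsilon}
\def\ga{\gamma}
\def\ka{\kappa}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\HZ{\operatorname{HZ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\title[Hofer-Zehnder semicapacity and circle actions]{Hofer-Zehnder semicapacity and arbitrary Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weakly exact symplectic manifold with a non-trivial Hamiltonian circle action has bounded Hofer-Zehnder capacity, provided that it is geometrically bounded in an invariant way. The action may have fixed points, finite stabilizers and contractible orbits, and the moment map need not be proper. On a Liouville manifold the capacity of any open set is at most the oscillation of the moment map on it, and this bound is sharp.

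We also show that a free action on an open subset is not enough. An open subset of $\CP^3\times\CP^4$ contradicts the semicapacity statement announced by Macarini in 2003. The same construction gives a displaceable set of infinite Hofer-Zehnder capacity in an open symplectic $8$-manifold, so the energy-capacity inequality does not hold on all symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks when a circle symmetry of a symplectic manifold forces periodic orbits for all Hamiltonians, including those that do not share the symmetry. We write $S^1=\R/\Z$, define Hamiltonian vector fields by $i_{X_H}\om=-dH$, and put $\|H\|=\sup H-\inf H$.

\begin{definition}
Let $U$ be an open subset of a symplectic manifold $(M,\om)$ and $\Gamma$ a set of free homotopy classes of loops in $M$. A function $H\in C^\infty_c(U)$ is {\it pre-admissible} if $H\geq0$ and $H=\max H$ on a non-empty open set. It is {\it $\Gamma$-admissible} if, in addition, no non-constant periodic orbit of $X_H$ of period $T\leq1$ has its class in $\Gamma$. (The period need not be minimal.) The {\it Hofer-Zehnder $\Gamma$-semicapacity} is
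$$ c^\Gamma_{\HZ}(U,M)=\sup\{\max H;\ H\in C^\infty_c(U)\text{ is $\Gamma$-admissible}\}. $$
\end{definition}

When $\Gamma$ consists of all classes, this is the capacity $c_{\HZ}(U)$ of \cite{HZ}, and $c_{\HZ}(U)\leq c_{\HZ}^\Gamma(U,M)$ for every $\Gamma$. The (semi)capacity of $M$ is {\it bounded} if it is finite for every $U$ with compact closure. In that case almost every non-empty regular level of a proper Hamiltonian carries a periodic orbit with class in $\Gamma$ \cite{HZ,MS}.

\begin{definition}
The manifold $(M,\om)$ is {\it weakly exact} if $\om$ vanishes on $\pi_2(M)$. It is {\it geometrically bounded} if it carries an almost complex structure $J$ and a complete metric, with curvature bounded above and positive injectivity radius, such that $\om$ is bounded and $\om(v,Jv)\geq c|v|^2$ for some $c>0$. If a circle acts on $M$ and $J$ can be chosen invariant, we call $M$ {\it invariantly geometrically bounded}.
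\end{definition}

Let $N$ be a connected open subset of a geometrically bounded manifold $M$, and let $\vr$ be a Hamiltonian circle action on $N$. Macarini \cite{Ma1} bounded the capacity of relatively compact subsets of $N$ when the action is free, its orbits have order greater than two in $\pi_1(M)$, and spheres of positive area in $M$ have large area. Irie \cite{Ir2} bounded it by the oscillation of the moment map when $M$ is weakly exact and closed or convex, and the orbits are not contractible in $M$. For contractible orbits there are results in special situations, such as neighborhoods of closed symplectic submanifolds \cite{Lu}, semifree actions on closed Fano manifolds \cite{HS}, and cotangent bundles of rationally inessential manifolds \cite{FP}.

The Main Theorem of \cite{Ma2} asserts that freeness alone suffices, and that the periodic orbits can be found in the subgroup $G_\vr\subset\pi_1(N)$ generated by the orbits of $\vr$. We will see in Theorem \ref{counter} that this assertion is false. For actions defined on all of a weakly exact manifold, on the other hand, much more is true. Denote by $\Gamma_\vr$ the set formed by the trivial class, the class in $M$ of the loops $t\mapsto\vr_t(x)$, and the inverse class.

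\begin{mainthm}
Let $(M,\om)$ be a connected weakly exact symplectic manifold with a non-trivial Hamiltonian circle action $\vr$ generated by $\mu$. Suppose that $M$ is invariantly geometrically bounded. Then
$$ c^{\Gamma_\vr}_{\HZ}(U,M)<\infty $$
for every open set $U$ with compact closure. If, moreover, $\om$ has an invariant primitive whose Liouville vector field is complete, then every open set $U\subset M$ satisfies
$$ c^{\Gamma_\vr}_{\HZ}(U,M)\leq\|\mu|_U\|. $$
\end{mainthm}

Nothing is assumed about stabilizers, fixed points, the homotopy class of the orbits or properness of $\mu$. The inequality is sharp by Corollary \ref{cot}. Weak exactness cannot simply be omitted: the product of $S^2$ with Zehnder's torus \cite{Ze} has a Hamiltonian circle action and infinite capacity.

For an action defined only on an open subset, the method still works away from at most one level of the moment map. This extends the finiteness statement of \cite{Ir2}.

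\begin{theorem}
\label{local}
Let $M$ be weakly exact and geometrically bounded, let $N\subset M$ be a connected open set with a Hamiltonian circle action $\vr$, and let $U$ be an open set with compact closure in $N$. If no loop $t\mapsto\vr_t(x)$ with $x\in\overline U$ bounds a disc of zero area in $M$, then $c^{\Gamma_\vr}_{\HZ}(U,M)<\infty$.
\end{theorem}

The next theorem shows the limits of results of this kind.

\begin{theorem}
\label{counter}
\
\begin{enumerate}
\item[(a)] There are a connected open set $N\subset\CP^3\times\CP^4$, a free Hamiltonian circle action $\vr$ on $N$ and a non-zero pre-admissible $H$ on $N$, such that no non-constant periodic orbit of $X_H$ has its class in $G_\vr\subset\pi_1(N)$. The linearized flow at every critical point of $H$ is unipotent.
\item[(b)] There is a symplectic $8$-manifold with a free Hamiltonian circle action and a non-zero pre-admissible Hamiltonian without non-constant periodic orbits.
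\item[(c)] There is a symplectic $8$-manifold with an open subset of infinite Hofer-Zehnder capacity that is displaced by a compactly supported Hamiltonian isotopy.
\end{enumerate}
\end{theorem}

All positive multiples of the function in (a) are $G_\vr$-admissible and have no overtwisted critical points. So both semicapacities in the Main Theorem of \cite{Ma2} can be infinite. (The argument in Section 4 of that paper claims that $\{H,H\circ\psi\}=0$ for a symplectic involution $\psi$. The computation shows only that this bracket is odd under $\psi$.) Part (b) answers negatively the Question in \cite{Ma1}, whether a free Hamiltonian circle action implies bounded semicapacity.

Part (c) concerns the inequality between $c_{\HZ}$ and the displacement energy. It holds on closed and on convex manifolds \cite{Us1,Su}, and up to a factor on geometrically bounded ones \cite{Schl}. Its validity on arbitrary manifolds was raised in \cite{CHLS,Us1}. By (c) it fails with any factor, although its analogue for the Gromov width always holds \cite{LM}.

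\begin{remark}
We leave two questions open. We do not know whether weak exactness can be removed from the Main Theorem for actions without fixed points. Nor do we know whether, under the hypotheses of \cite{Ma2}, the ordinary capacity of $N$ is bounded: (a) concerns only the semicapacity, and (b) comes with no geometrically bounded ambient manifold.
\end{remark}

Let us describe the proof of the Main Theorem. Following Irie \cite{Ir2}, we compose the flow of an admissible $H$ with the flow of a cutoff of $\pm\mu$. A maximum point $x_0$ of $H$ becomes a periodic orbit $\vr_{\pm t}(x_0)$. If $\max H$ is large, this orbit has larger action than all others, so the Floer planes asymptotic to it form a compact space and have a well-defined count $n^\pm$. A pair of pants gives $n^+n^-=1$. This is a form of the invertibility of Seidel's element \cite{Se} and of the product argument in \cite{Ir1}.

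Although $H$ is not invariant, the equation for the planes is preserved when we rotate the domain and apply $\vr$ at the same time. A solution fixed by this symmetry contains a holomorphic disc of area close to $\pm\mu(x_0)$. For one of the two signs there is no such disc, and the corresponding count vanishes. This contradiction is the new step. The use of compactness at a maximum and of rotational symmetry comes from Hofer and Viterbo \cite{HV} (see also \cite{KL}). A similar symmetry is used for the Seidel element of a closed manifold in \cite{Se,MT}.

\subsection{Applications to cotangent bundles}
Let $Q$ be a closed connected manifold with a non-trivial circle action $\vr$ generated by a vector field $Y$. The lifted action on $T^*Q$ preserves the Liouville form and has moment map $\mu(q,p)=p(Y(q))$. An invariant compatible $J$ that is preserved by fiberwise dilations near infinity makes $T^*Q$ invariantly geometrically bounded, as in \cite{CGK}.

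\begin{corollary}
\label{cot}
For all $a<b$, the set $U=\{a<\mu<b\}$ satisfies
$$ c_{\HZ}(U)\leq c^{\Gamma_\vr}_{\HZ}(U,T^*Q)\leq b-a, $$
with equalities if the action is effective. In particular, the unit codisc bundle of any Riemannian metric on $Q$ has capacity at most $2\max|Y|$.
\end{corollary}

For the equalities, note that a principal orbit of an effective action has an invariant neighborhood $S^1\times\R^{n-1}$. Hence $U$ contains $S^1\times(a,b)\times\R^{2n-2}$, and with it a ball of capacity $b-a$.

For non-contractible orbits the upper bound is due to Irie \cite{Ir2}. For contractible orbits and orientable $Q$, boundedness without an estimate also follows from \cite{FP} and a theorem of Browder and Hsiang \cite{BH}. Bounds for arbitrary metrics on $S^2$ are given in \cite{BS}. The corollary contains the statements on cotangent bundles of closed manifolds in \cite{Ma2,Ma3}.

\begin{corollary}
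Suppose that the orbits of $\vr$ have finite order in $\pi_1(Q)$, and let $\Omega$ be a closed $2$-form on $Q$ that vanishes on $\pi_2(Q)$. Then every proper Hamiltonian on the twisted cotangent bundle $(T^*Q,\om_0+\pi^*\Omega)$ has contractible periodic orbits on almost all of its non-empty levels.
\end{corollary}

Indeed, after replacing $\vr_t$ by some $\vr_{kt}$ the orbits are contractible. A fiberwise translation replaces $\Omega$ by its average. The periods of the closed form $i_Y\Omega$ are then areas of tori swept out by contractible loops, so they vanish and the lifted action is Hamiltonian. The structure $J$ above uniformly tames the twisted form near infinity, because $\pi^*\Omega$ tends to zero in the associated conical metric. It can be corrected invariantly on a compact set, and the Main Theorem applies.

\subsection{Applications to Liouville domains}
If the circle acts symplectically on a Liouville domain, averaging gives an invariant Liouville form. The action is therefore Hamiltonian and extends to the completion, which is invariantly geometrically bounded. Averaging changes neither the completion nor the contact boundary, up to isomorphism.

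\begin{corollary}
Let $W$ be a connected Liouville domain with a non-trivial symplectic circle action. Then its completion has bounded Hofer-Zehnder capacity. In particular, every contact form for the contact structure of $\partial W$ has a closed Reeb orbit.
\end{corollary}

\section{Proof of the Main Theorem}
\label{setting}

The following notation is used in Sections \ref{setting}--\ref{proof2}. The manifold $M$ is weakly exact and geometrically bounded, and $N\subset M$ is a connected open set with a circle action $\vr$ generated by $\mu$. The action of a contractible loop $\ga$, for a $1$-periodic Hamiltonian $L$, is
$$ \A_L(\ga)=\int_0^1L_t(\ga(t))\,dt-\int_D\om, $$
where $D$ is any disc bounded by $\ga$.

Suppose that the orbits of $\vr$ are contractible in $M$. The area of a disc bounded by $t\mapsto\vr_t(x)$ is then a function of $x$ with differential $d\mu$. In this case we always normalize $\mu$ by
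\begin{equation}
\label{norm}
\mu(x)=\text{area of a disc bounded by }t\mapsto\vr_t(x).
\end{equation}

Let $K\subset N$ be a compact invariant set, and let $F\in C^\infty_c(N)$ satisfy $F=\mu+c$ near $K$ for a constant $c$. The actions of the contractible $1$-periodic orbits of $F$ in $M$ form a compact set. Denote its maximum and minimum by $\sigma_+$ and $\sigma_-$. Finally, let $H$ be a $\Gamma_\vr$-admissible Hamiltonian supported in $K$. We prove the next two estimates in Sections \ref{proof1} and \ref{proof2}.

\begin{theorem}
\label{thm1}
Suppose that $F\geq0$, and that either $c<0$ or the orbits of $\vr$ are not contractible in $M$. Then $\max H\leq\sigma_+$.
\end{theorem}

\begin{theorem}
\label{thm2}
Suppose that $N=M$, that $\vr$ is non-trivial, and that $J$ and $F$ are invariant. Then $\max H\leq\sigma_+-\sigma_-$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
For the first assertion, apply Theorem \ref{thm2} to $K=S^1\cdot\overline U$ and $F=\chi\mu$, where $\chi$ is an invariant cutoff function equal to $1$ near $K$.

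For the second, let $\lambda$ be the invariant primitive and $Z$ its Liouville field, with flow $\phi^s_Z$. Take $\mu=\lambda(X_\mu)$, which is consistent with \eqref{norm}. Every function $G$ satisfies $\lambda(X_G)=dG(Z)$, so $d\mu(Z)=\mu$. Let $H$ be $\Gamma_\vr$-admissible on $U$ and put $K=S^1\cdot\operatorname{supp}H$. It is enough to show that $\max H\leq b-a$ whenever $a<\min_K\mu$ and $b>\max_K\mu$. Reversing the action if necessary, we assume $b>0$.

Given $\ep>0$, choose an invariant cutoff $\chi_0:M\to[0,1]$ equal to $1$ near $\bigcup_{0\leq s\leq1/\ep}\phi_Z^s(K)$, and set
$$ \chi=\ep\int_0^{1/\ep}\chi_0\circ\phi^s_Z\,ds. $$
This function is invariant, has compact support, equals $1$ near $K$ and satisfies $|d\chi(Z)|\leq\ep$. Choose $f:\R\to\R$ such that $f(0)=0$, $0\leq f'\leq1$, $f'$ is supported in $(a,b)$, and $f'=1$ near $[\min_K\mu,\max_K\mu]$. Then $|f|\leq b-a$. Put $F=\chi f(\mu)$ and $g(\tau)=f(\tau)-\tau f'(\tau)$. The action of an orbit of $F$ is the mean value along it of
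$$ F-dF(Z)=\chi\,g(\mu)-f(\mu)\,d\chi(Z). $$

If $a\geq0$, then $F\geq0$, $c<0$ and $g\leq b-a$. Theorem \ref{thm1} gives $\max H\leq(1+\ep)(b-a)$.

If $a<0$, we choose $f$ so that also $\tau f''(\tau)\leq0$ for all $\tau$. Then $g$ is non-decreasing, with values between $f(a)\geq a$ and $f(b)\leq b$. Theorem \ref{thm2} gives $\max H\leq(1+2\ep)(b-a)$. In both cases we let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $K=S^1\cdot\overline U$. If the orbits are contractible, $\mu$ has no zero on $K$ by \eqref{norm}. Otherwise we arrange this by adding a constant. An admissible Hamiltonian on $U$ is a sum of two functions, supported in $K\cap\{\mu>0\}$ and in $K\cap\{\mu<0\}$, and one of them is admissible with the same maximum. Treating the two sets separately and reversing the action for the second, we may assume that $\mu>a>0$ on $K$. Now apply Theorem \ref{thm1} to $F=\chi\cdot(\mu-a)$, where $\chi\geq0$ has compact support in $\{\mu>a\}$ and equals $1$ near $K$.
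\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{proof1}

We may assume $\max H>0$. We change $J$ on a compact set so that it is compatible with $\om$ near $K$, keeping it invariant if it was invariant. Pick $x_0$ in the open set where $H$ is maximal, and Darboux coordinates $w\in\C^n$ centered at $x_0$ with $J(x_0)=i$. Adding a $C^2$-small radial bump to $H$, we arrange that $x_0$ is its only maximum point and that
$$ H=A-\ep|w|^2\quad\text{near }x_0,\qquad 0<\ep<\pi. $$
This creates no non-constant orbit of period at most $1$, and it suffices to estimate $A$. The proof has three steps. The first two do not use the hypotheses of Theorem \ref{thm1} and will serve again in Section \ref{proof2}.

\subsection{Counting planes asymptotic to a dominant orbit.}
Let $\Sigma$ be a Riemann surface and $\K$ a $1$-form on $\Sigma$ whose values are functions supported in a fixed compact subset of $M$. In holomorphic coordinates $s+it$, write $\K=\K_1ds+\K_2dt$. Floer's equation for $u:\Sigma\to M$ is
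\begin{equation}
\label{floer}
\partial_su-X_{\K_1}+J(\partial_tu-X_{\K_2})=0.
\end{equation}
The energy density $\om(\partial_su-X_{\K_1},\partial_tu-X_{\K_2})$ of a solution is non-negative. Its integral over a compact domain $D$ is
\begin{equation}
\label{energy}
E(u;D)=\int_Du^*\om-\int_{\partial D}\K(u)+\int_DR_\K(u),
\end{equation}
where $R_\K=(\partial_s\K_2-\partial_t\K_1+\om(X_{\K_1},X_{\K_2}))\,ds\wedge dt$ is the curvature.

On the plane we use the coordinates $z=e^{2\pi(s+it)}$. A {\it datum} for a $1$-periodic Hamiltonian $L$ consists of a complex structure on the plane and a form $\K$ which, for large $s$, are the standard structure and $L_t\,dt$. The basic example is $\beta(s)L_t\,dt$, where $\beta$ is non-decreasing, $\beta=0$ for $s\leq0$ and $\beta=1$ for $s\geq\delta>0$. Its curvature is $\beta'L\,ds\wedge dt$.

Call a contractible $1$-periodic orbit $\ga$ of $L$ {\it dominant} if it is non-degenerate and all other contractible $1$-periodic orbits have strictly smaller action. The other orbits may be degenerate. Let $\M(\K)$ be the space of solutions of \eqref{floer} on the plane that converge to the dominant orbit as $s\to\infty$.

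\begin{lemma}
\label{compact}
The space $\M(\K)$ is compact. So is the union of these spaces over a compact family of data for $L$.
\end{lemma}

\begin{proof}
By \eqref{energy}, the energy equals $\int R_\K(u)-\A_L(\ga)$, which is uniformly bounded. Outside a fixed compact subset of $M$ the solutions are $J$-holomorphic. The monotonicity inequality in geometrically bounded manifolds \cite{Si} therefore confines them to a compact set. There are no non-constant holomorphic spheres. So every sequence $u_j$ has a subsequence that converges in $C^\infty_{loc}$ to a solution $u$ of finite energy.

Along the end, $\A_L(u_j(s,\cdot))$ decreases to $\A_L(\ga)$. Hence $\A_L(u(s,\cdot))$ decreases to a limit which is at least $\A_L(\ga)$. Since the energy is finite, some sequence of loops $u(s_k,\cdot)$ with $s_k\to\infty$ converges to a contractible $1$-periodic orbit, whose action is this limit. By dominance that orbit is $\ga$. Thus no energy is lost at the end. As $\ga$ is non-degenerate, $u$ belongs to $\M(\K)$ and $u_j\to u$ with uniform exponential decay.
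\end{proof}

We use the standard Fredholm theory of \eqref{floer} with non-degenerate limits \cite{Schw,McS,FH}. The space $\M(\K)$ is the zero set of a Fredholm section of a Banach bundle. In each of our cases the asymptotic operator at $\ga$ is complex linear. The linearized operators are then canonically oriented, by deformation to their complex linear parts.

An oriented Fredholm section of index zero with compact zero set has an integer Euler number. It is the signed count of zeros of a small transverse perturbation, and it is invariant under homotopies with compact zero set \cite{CMS}. Let $n(L)$ be the Euler number of the index zero part of $\M(\K)$. Any two data for $L$ are joined by a path, so by Lemma \ref{compact} this number does not depend on the datum.

Since $H$ is $\Gamma_\vr$-admissible, its contractible $1$-periodic orbits are constant, and $x_0$ is dominant.

\begin{lemma}
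\label{unit}
$n(H)=1$.
\end{lemma}

\begin{proof}
For the datum $\beta(s)H\,dt$, the energy is $\int\beta'(s)(H(u)-A)\,ds\,dt\leq0$. So the only solution is the constant $x_0$. Its linearization is
\begin{equation}
\label{lin}
\xi\longmapsto\bar\partial\xi+2\ep i\,\alpha^{0,1}\xi
\end{equation}
on $\C^n$-valued functions, with $\alpha=\beta\,dt$. Write $\xi=e^g\eta$, where $g=2\ep\int_{-\infty}^s\beta$. As $0<2\ep<2\pi$, the operator becomes $\bar\partial$ on functions $\eta$ on the Riemann sphere that vanish at infinity. This operator is complex linear and bijective.
\end{proof}

\subsection{Splitting a plane along a flat pair of pants.}
Fix $\ka_+,\ka_->0$ with $\ka_++\ka_-=1$ and define
$$ L^\pm_t=\pm F+\ka_\pm\,H\circ\vr_{\mp t}, $$
where the last term is zero outside $K$. The flow of $F$ agrees with $\vr$ near $K$, so $L^\pm$ generates the isotopy $\phi_F^{\pm t}\circ\phi_H^{\ka_\pm t}$.

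\begin{lemma}
\label{orbits}
Every contractible $1$-periodic orbit of $L^\pm$ is of one of two types:
\begin{enumerate}
\item[(i)] an orbit of $\pm F$ outside $K$, with action at most $\pm\sigma_\pm$;
\item[(ii)] a loop $\vr_{\pm t}(x)$, where $x\in K$ is a critical point of $H$, with action $\ka_\pm H(x)\pm c$.
\end{enumerate}
Type (ii) occurs only if the orbits of $\vr$ are contractible.
\end{lemma}

\begin{proof}
Both flows preserve $K$, which accounts for (i). An orbit starting at $x\in K$ has the form $\vr_{\pm t}(y(t))$ with $y(t)=\phi_H^{\ka_\pm t}(x)$. It closes up exactly when $y$ does, and it is then homotopic to the concatenation of $y$ with $\vr_{\pm t}(x)$. If it is contractible, the class of $y$ lies in $\Gamma_\vr$, so $y$ is constant. The action is computed from \eqref{norm}.
\end{proof}

Let $\Sigma$ be a sphere with two negative cylindrical ends, labeled $+$ and $-$, and one positive end. Choose a map $\theta:\Sigma\to S^1$ equal to $\pm t$ on the negative ends and to $0$ on the positive end. Choose a closed $1$-form $\alpha$ equal to $\ka_\pm dt$ on the negative ends and to $dt$ on the positive end. Put
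$$ \K^0=F\,d\theta+H_\theta\,\alpha,\qquad H_\theta=H\circ\vr_{-\theta}. $$
This form restricts to $L^\pm_t\,dt$ and to $H\,dt$ on the three ends. Its curvature is
$$ \big(\partial_\theta H_\theta+\om(X_F,X_{H_\theta})\big)\,d\theta\wedge\alpha=0, $$
because $\partial_\theta H_\theta=-dH_\theta(X_F)$.

Take data $\K^\pm$ for $L^\pm$ and glue the two planes to the negative ends of $\Sigma$, along necks of length $r$. The result is a datum $\K^r$ for $H$. By Lemma \ref{unit}, $\M(\K^r)$ is non-empty for every $r$.

\begin{proposition}
\label{stretch}
Let $r_j\to\infty$ and $u_j\in\M(\K^{r_j})$. A subsequence converges in $C^\infty_{loc}$ on the two planes to solutions $u^\pm$ for $\K^\pm$. There are contractible $1$-periodic orbits $y^\pm$ of $L^\pm$, which are limits of loops $u^\pm(s_k,\cdot)$ with $s_k\to\infty$, such that
\begin{equation}
\label{sum}
\A_{L^+}(y^+)+\A_{L^-}(y^-)\geq A.
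\end{equation}
\end{proposition}

\begin{proof}
The curvature of $\K^r$ is supported in fixed compact parts of the two planes, so the energy is bounded independently of $r$. We obtain $u^\pm$ and $y^\pm$ as in Lemma \ref{compact}. Denote by $u_j^\pm$ the restrictions of $u_j$ to the planes, and cut both necks at a large value of $s$. By \eqref{energy} and weak exactness, the energy of $u_j$ on the piece containing the pair of pants is
\begin{equation}
\label{middle}
\A_{L^+}(u^+_j(s,\cdot))+\A_{L^-}(u^-_j(s,\cdot))-A\geq0.
\end{equation}
Let $j\to\infty$, and then let $s\to\infty$.
\end{proof}

\subsection{Comparison of actions.}
Assume now the hypotheses of Theorem \ref{thm1}, and take $\K^\pm=\beta L^\pm dt$. Applying \eqref{energy} to $u^-$ and using $F\geq0$, we get
$$ \A_{L^-}(y^-)\leq\max L^-\leq\ka_-A. $$
By \eqref{sum}, $\A_{L^+}(y^+)\geq\ka_+A$. Orbits of $L^+$ of type (ii) either do not exist or have action at most $\ka_+A+c<\ka_+A$. So $y^+$ has type (i), and $\ka_+A\leq\sigma_+$. Letting $\ka_+\to1$ proves the theorem. \qed

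\section{Proof of Theorem \ref{thm2}}
\label{proof2}

A non-trivial circle action on a connected manifold fixes no open set pointwise. Hence we can choose the point $x_0$ of Section \ref{proof1} with $\mu(x_0)\neq0$. Replacing $(\vr_t,\mu,F)$ by $(\vr_{-t},-\mu,-F)$ changes neither $\Gamma_\vr$ nor $\sigma_+-\sigma_-$, so we assume
$$ \mu(x_0)<0. $$

Suppose that $A>\sigma_+-\sigma_-$. By \eqref{sum}, the orbits $y^\pm$ cannot both have type (i). So the orbits of $\vr$ are contractible. Those in $K$ are orbits of $F$ with action $c$, whence $\sigma_-\leq c\leq\sigma_+$. We can therefore choose $\ka_\pm>0$ with sum $1$ such that
$$ \ka_+A+c>\sigma_+,\qquad \ka_-A-c>-\sigma_-. $$
In the unitary trivialization given by $d\vr_{\pm t}$, the linearized flow of $L^\pm$ along $\ga^\pm(t)=\vr_{\pm t}(x_0)$ is $e^{-2i\ep\ka_\pm t}$. Thus $\ga^\pm$ is non-degenerate and its asymptotic operator is complex linear. By Lemma \ref{orbits} it is dominant, so the integers $n(L^\pm)$ are defined. The next two propositions contradict each other, and this proves the theorem.

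\begin{proposition}
$n(L^+)\,n(L^-)=1$.
\end{proposition}

\begin{proof}
The map $u^0(z)=\vr_{\theta(z)}(x_0)$ is a solution for $\K^0$ with zero energy and limits $\ga^+,\ga^-,x_0$. In the trivialization given by $d\vr_{\theta(z)}$, its linearization is \eqref{lin}, now with the closed form $\alpha$ on $\Sigma$. Since $H^{0,1}(\CP^1)=0$, there is a function $g$ with $\bar\partial g=-2\ep i\alpha^{0,1}$ that differs by a bounded function from $2\ep\ka_\pm s$ on the negative ends and from $2\ep s$ on the positive end. The substitution $\xi=e^g\eta$ again gives $\bar\partial$ on functions that are regular at the negative punctures and vanish at the positive one. So $u^0$ is regular, with index zero and positive sign.

Choose the data $\K^\pm$ so that all elements of $\M(\K^\pm)$ are regular. This holds after a generic compactly supported perturbation. Consider a sequence $u_j$ of solutions of index zero as in Proposition \ref{stretch}. The actions of $\ga^+$ and $\ga^-$ add up to $A$, so \eqref{sum} and dominance force $y^\pm=\ga^\pm$. Hence $u^\pm\in\M(\K^\pm)$, and the energy \eqref{middle} tends to zero as $j\to\infty$ and then $s\to\infty$.

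Since $\ga^\pm$ and $x_0$ are isolated orbits, it follows that $u_j$ stays close to them along the necks and the positive end. On $\Sigma$ it converges to a solution of zero energy with these limits, which must be $u^0$. Thus $u_j$ converges to the broken solution $(u^+,u^-,u^0)$. The indices of $u^\pm$ are non-negative and add up to zero, so both vanish.

All three pieces are regular and their limits are non-degenerate. The gluing theorem \cite{Schw,FH} says that, for large $r$, there is exactly one solution for $\K^r$ near each such broken solution, that it is regular, and that its sign is the product of the signs of the pieces. We have just shown that there are no other solutions of index zero. Therefore $n(L^+)n(L^-)=n(H)=1$.
\end{proof}

\begin{proposition}
$n(L^+)=0$.
\end{proposition}

\begin{proof}
Use the datum $\K=\beta(s)L^+_t\,dt$. Because $F$ is invariant, $L^+_{t+\tau}\circ\vr_\tau=L^+_t$. As $J$ is invariant too, the Fredholm section defining $\M(\K)$ is equivariant for the circle action
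$$ (\tau\cdot u)(z)=\vr_{-\tau}\big(u(e^{2\pi i\tau}z)\big). $$

We claim that no solution is fixed by the whole circle if the number $\delta$ in the definition of $\beta$ is small. A fixed solution has the form $u(s,t)=\vr_t(v(s))$, where
$$ v'=J\big(\beta(s)X_{F+\ka_+H}-X_\mu\big)(v),\qquad \lim_{s\to\infty}v(s)=x_0. $$
For large $s$ this reads $v'=\ka_+JX_H(v)$, so $H(v)$ is non-increasing. Its limit is the maximum $A$, hence $v(s)=x_0$ for large $s$. By uniqueness for ordinary differential equations, $v(s)=x_0$ for all $s\geq\delta$.

Near $x_0$ the right-hand side of the equation is bounded independently of $\beta$. So for small $\delta$ the point $v(0)$ is close to $x_0$, and $\mu(v(0))<0$. But the restriction of $u$ to the unit disc is $J$-holomorphic, with boundary $\vr_t(v(0))$. By \eqref{norm} its area is $\mu(v(0))<0$, which is impossible. This proves the claim.

It follows that $\Z_p\subset S^1$ acts freely on $\M(\K)$ for all large primes $p$. Otherwise there would be solutions fixed by $\Z_{p_j}$ with $p_j\to\infty$. By Lemma \ref{compact} a subsequence would converge, and its limit would be fixed by $S^1$.

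Fix such a prime. The group $\Z_p$ acts smoothly on the Banach bundle, preserves the orientation, and acts freely on an invariant neighborhood of $\M(\K)$. The section descends to the quotient of this neighborhood, where we perturb it to a transverse one. The lifted perturbation is transverse, and its zeros of index zero come in orbits of $p$ points with equal signs. So $p$ divides $n(L^+)$. As this holds for all large primes, $n(L^+)=0$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Let $Q=T^3$. We will construct a free Hamiltonian circle manifold containing $Q$ as a Lagrangian submanifold, in such a way that $\pi_1(Q)$ injects into the fundamental group of the orbit space. Displaceable exact Lagrangians in manifolds that are not geometrically bounded were found, by other methods, by Muller \cite{Mul} and Murphy \cite{Mur}. Our first step is a variation on Asimov's round handles \cite{As}.

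\subsection{A function whose critical points lie on contractible circles.}

\begin{lemma}
\label{circles}
There are a function $f$ on $Q$ and embedded contractible circles $C_1,\dots,C_5$ that contain all its critical points, with the following property. The circles have disjoint tubular neighborhoods with coordinates $(\vartheta,y)\in S^1\times\R^2$, $|y|<3$, in which
$$ f=h_j(\vartheta)+q_j(y). $$
Here $h_j$ is a Morse function with exactly two critical points and $q_j$ is a non-degenerate quadratic form.
\end{lemma}

\begin{proof}
Given a Morse function $f$, call an embedded contractible circle $C$ {\it good} if $f|_C$ is Morse with exactly two critical points, and its minimum and maximum are critical points of $f$ of indices $k$ and $k+1$ respectively, for some $k$.

Start with $f=\sum\sin^2\pi x_i$. It has one minimum, one maximum, points $a_1,a_2,a_3$ of index $1$ at level $1$, and points $b_1,b_2,b_3$ of index $2$ at level $2$. For $j\leq3$, take a diameter of the ascending disc of $a_j$ that reaches level $4/3$, and a diameter of the descending disc of $b_j$ that reaches level $5/3$. The region between these levels is the product of an interval with a connected Heegaard surface. Join the ends of the two diameters by the graphs of two paths in this surface. Its fundamental group surjects onto $\pi_1(Q)$, so the paths can be chosen to make the resulting circle contractible. By general position the six graphs are disjoint. After smoothing corners we have disjoint good circles $C_1,C_2,C_3$.

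Choose a gradient line from the minimum to the maximum that misses these circles, and a ball around its closure that also misses them. Near a point of this line, modify $f$ by creating a cancelling pair $a_4,b_4$ of indices $1$ and $2$, with $f(a_4)<f(b_4)$. If the modification is made in a small enough neighborhood, the two descending trajectories from $a_4$ run to the minimum inside the ball. Bend them so that they arrive from opposite directions. They then form a good circle $C_4$. In the same way, the ascending trajectories from $b_4$ give a good circle $C_5$ through the maximum. A level set separates $C_4$ from $C_5$.

It remains to find the coordinates near a good circle $C$. Put $h=f|_C$. The planes $\ker df$ along $C$ extend smoothly over the two critical points, as the orthogonal complements of $TC$ for the Hessian. Choose tubular coordinates $(\vartheta,y)$ whose fibers are tangent to these planes. Then $y=0$ is a critical point of $f$ on each fiber. Near both critical points of $h$, the fiberwise Hessian is non-degenerate of the same index $k$.

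Where $h'\neq0$, replacing $\vartheta$ by $\vartheta+B_\vartheta(y)$, with $B_\vartheta$ a quadratic form, changes the fiberwise quadratic part of $f$ by $-h'(\vartheta)B_\vartheta$. So we can prescribe the fiberwise Hessian freely along the two arcs. The space of non-degenerate forms of index $k$ is connected, and we arrange that the Hessians form a contractible loop in it. A fiberwise linear change of coordinates makes this loop constant. The Morse lemma with parameters and a rescaling of $y$ complete the proof.
\end{proof}

\subsection{Construction of the circle action.}

\begin{proposition}
\label{model}
There is a symplectic $6$-manifold $\widetilde P$ containing $Q$ as a Lagrangian submanifold, with a Hamiltonian flow $\vr$ that makes it a principal $\R$-bundle $\pi:\widetilde P\to B$, such that:
\begin{itemize}
\item two distinct points of $Q$ lie on the same orbit exactly when they belong to the same $C_j$ and have the same value of $f$;
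\item $\vr_t(Q)\cap Q=\emptyset$ for $|t|\geq1$;
\item the orbit segments joining points of $C_j$ form a disc $\Delta_j$ of rational area bounded by $C_j$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y_j=\R^2\times T^*\R^2$, with coordinates $(\tau,e,y,\eta)$ and symplectic form $de\wedge d\tau+d\eta\wedge dy$. The function $\mu_j=e+q_j(y)$ generates the free and proper flow
$$ \vr_t(\tau,e,y,\eta)=(\tau+t,\,e,\,y,\,\eta-t\,dq_j(y)). $$
For $\ep_j>0$, the curve $\vartheta\mapsto(\ep_jh_j'(\vartheta),h_j(\vartheta))$ is an embedded circle in $\R^2$. Choose $\ep_j$ so that it encloses a rational area and $|\ep_jh'_j|<1/2$. The map
$$ (\vartheta,y)\longmapsto(\ep_jh_j'(\vartheta),\,h_j(\vartheta),\,y,\,0) $$
is a Lagrangian embedding of the $j$-th tube, and it pulls $\mu_j$ back to $f$. Since $dq_j(y)\neq0$ for $y\neq0$, the three stated properties hold in this model.

By Weinstein's neighborhood theorem, we identify a neighborhood in $T^*Q$ of the closed tube $|y|\leq2$ with a neighborhood of its image in $Y_j$. Extend $f$ to a function $\mu$ on $T^*Q$ that equals $\mu_j$ near this tube, for each $j$.

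Away from the circles, choose a rank two subbundle of $T^*Q$ complementary to $df$. Along the zero section the vertical part of $X_\mu$ is $-df$, so there $X_\mu$ is transverse to the total space of this subbundle. In that total space take a thin open neighborhood of the compact set $Q\setminus\bigcup_j\{|y|<1\}$, and remove the points with $|y|\leq1$ in the charts $Y_j$. Call the resulting hypersurface $S$, and let $S_j$ be its part with $|y|<2$ in the $j$-th chart.

The projection $Y_j\to Y_j/\R$ is injective on the compact set $Q\cap\{1\leq|y|\leq2\}$, and near this set it restricts to a local diffeomorphism on the subbundle. Hence, if $S$ is thin enough, it embeds $S_j$ as an open subset of $Y_j/\R$. We may also assume that $S$ is transverse to $X_\mu$ and that the closure of $S_j$ lies in the $j$-th chart.

The form $\om|_S+d\mu\wedge dt$ on $\R\times S$ is symplectic, and $\mu$ generates translation in $t$. Define $\widetilde P$ by gluing $\R\times S$ to the manifolds $Y_j\cap\{|y|<2\}$ through the maps
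$$ \R\times S_j\longrightarrow Y_j\cap\{|y|<2\},\qquad (t,x)\longmapsto\vr_t(x). $$
These are equivariant symplectic open embeddings that match the Hamiltonians.

To see that $\widetilde P$ is Hausdorff, we check that the graphs of the gluing maps are closed. Suppose that $(t_k,x_k)\in\R\times S_j$ converges to $(t,x)\in\R\times S$, and that $\vr_{t_k}(x_k)$ converges to a point with $|y|<2$. The flow preserves $y$, so $|y(x)|<2$, that is, $x\in S_j$. The same argument applies to the orbit space $B$. Finally, the pieces of $Q$ in $\{0\}\times S$ and in the $Y_j$ fit together to give the required Lagrangian submanifold.
\end{proof}

The image $\overline Q=\pi(Q)$ is obtained from $Q$ by folding each $C_j$ onto an interval. It is a finite $3$-dimensional complex, and $\pi:Q\cup\bigcup\Delta_j\to\overline Q$ is a homotopy equivalence. Since the $C_j$ are contractible in $Q$,
$$ \overline Q\simeq Q\vee S^2\vee\dots\vee S^2. $$
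Choose a connected open neighborhood $B'$ of $\overline Q$ with a retraction $B'\to\overline Q$ that is homotopic in $B$ to the inclusion. Put
$$ P=\pi^{-1}(B')/\Z. $$
This manifold has a free Hamiltonian circle action and contains $Q$. Composing $P\to B'\to\overline Q\to Q$, and smoothing on $B'$, we obtain a smooth map
$$ \rho:P\to Q $$
which is constant on orbits and whose restriction to $Q$ is homotopic to the identity.

The bundle $TP$ is equivariant, so it is pulled back from a complex bundle $E$ on $\overline Q$. In a trivialization $\widetilde P=\R\times B$, the symplectic form is the sum of $d(\mu\,dt)$ and a closed form on $B$. So its class on $P$ is pulled back from a class $\varpi\in H^2(\overline Q;\R)$. The periods of $\varpi$ are generated by the areas of the $\Delta_j$. After multiplying $\om$ and $\mu$ by a positive integer, $\varpi$ is integral.

\subsection{Proof of parts (b) and (c).}
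Let $T^3\times D^3$ be a Weinstein neighborhood of $Q$ in $P$, with coordinates $(x,p)$, and let $H=H(p)$ be a non-zero pre-admissible function on it. Its orbits are straight lines in the tori $p=\text{const}$. Therefore $\rho$ sends each non-constant periodic orbit to a non-zero class $m\in\Z^3=\pi_1(Q)$.

We remove these orbits by an irrational twist, as in the examples of Zehnder \cite{Ze} and Usher \cite{Us2}. Let $\nu=\rho^*(\sum\nu_idx_i)$, where $1,\nu_1,\nu_2,\nu_3$ are rationally independent. On $P\times T^2$ consider the closed form
$$ \om'=\om+d\zeta_1\wedge(d\zeta_2+\nu). $$
It is symplectic, since $(\om')^4=4\,\om^3\wedge d\zeta_1\wedge d\zeta_2$. A function $G$ on $P$, pulled back to $P\times T^2$, has Hamiltonian vector field $X_G-\nu(X_G)\,\partial_{\zeta_2}$. As $\nu(X_\mu)=0$, the function $\mu$ still generates a free circle action.

An orbit of $H$ in $P\times T^2$ that lies over a constant orbit in $P$ is constant. Over a non-constant periodic orbit, the coordinate $\zeta_2$ changes by $-\sum\nu_im_i\notin\Z$. So $H$ has no non-constant periodic orbit in $P\times T^2$, which proves (b).

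The same formulas apply on $\pi^{-1}(B')\times T^2$. Any relatively compact neighborhood of the support of $H$ has infinite capacity, since all positive multiples of $H$ are admissible. The flow of $\mu$ is now proper, so it displaces this neighborhood in finite time. Cutting off $\mu$ outside the region swept out proves (c).

\subsection{Proof of part (a).}
We use the following case of Gromov's h-principle (\cite[3.4.2]{Gr}; see also \cite[12.1]{EM}). Let $V$ be a compact symplectic manifold, possibly with boundary, and let $M$ be symplectic with $\dim M\geq2\dim V+2$. If a map $g:V\to M$ satisfies $g^*[\om_M]=[\om_V]$ and is covered by a symplectic bundle monomorphism, then it is homotopic to a symplectic embedding.

Let $M=\CP^3\times\CP^4$, with hyperplane classes $e_1,e_2$ and the standard product form in the class $e_1+e_2$. Then $c_1(M)=4e_1+5e_2$. Since $\dim\overline Q=3$, there is a map $g:\overline Q\to M$ with
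$$ g^*e_1=5\varpi-c_1(E),\qquad g^*e_2=c_1(E)-4\varpi. $$
It satisfies $g^*[\om_M]=\varpi$ and $g^*c_1(M)=c_1(E)$. Complex bundles on a $3$-complex are classified by their rank and first Chern class, so $g^*TM\cong E\oplus\C^4$.

Let $V\subset P$ be a compact connected invariant domain with $Q$ in its interior. The h-principle, applied to $V\to\overline Q\to M$, gives a symplectic embedding of $V$ in $M$. Its normal bundle is stably trivial and has complex rank $4$ over a $6$-manifold, so it is trivial. By the symplectic neighborhood theorem, the product of $\operatorname{int}V$ with a small ball in $\C^4$ embeds in $M$ as an open set. Let $O\subset\C$ be a small open annulus centered at the origin, and put
$$ N=\operatorname{int}V\times O^4\subset M. $$
The action on the first factor is a free Hamiltonian circle action on $N$.

The product $\Lambda$ of $Q$ with four core circles is a Lagrangian $7$-torus in $N$. The map $\rho$ and the radial projections of the annuli define a map $N\to\Lambda$. It is constant on the orbits of $\vr$, and its restriction to $\Lambda$ is homotopic to the identity. Hence no non-zero element of $\pi_1(\Lambda)$ is mapped into $G_\vr\subset\pi_1(N)$.

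Take a non-zero pre-admissible $H=H(p)$ on a relatively compact Weinstein neighborhood $T^7\times D^7$ of $\Lambda$. Its non-constant periodic orbits represent non-zero elements of $\pi_1(\Lambda)$, so their classes are not in $G_\vr$. Its flow is $(x,p)\mapsto(x+t\,dH(p),p)$, whose linearization is unipotent. This proves (a). \qed

\end{document}
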